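\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Normal generators of mapping class groups\\ that are far from generating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the mapping class group of a closed orientable surface of genus at
least three. We show that there is no bound on the number of conjugates of a
normal generator needed to generate $G$, and that a normal generator need not
belong to a generating pair. For every $k$ we construct a pseudo-Anosov normal
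generator $f$ such that any $k$ conjugates of $f$ generate a convex cocompact
free group, and every two-generator subgroup $\langle f,h\rangle$ is virtually
free. The construction applies to every countable acylindrically hyperbolic
group which contains an involution and has no non-trivial finite normal
subgroup.
\end{abstract}

\tableofcontents

\section{Introduction}

An element of a group is a \emph{normal generator} if its conjugates generate
the group. The mapping class group $\Mod(S_g)$ of a closed orientable surface of
genus $g\ge 3$ has many of them. A Dehn twist about a non-separating curve is
the classical example. Lanier and Margalit \cite{LM} added all non-trivial
periodic elements other than hyperelliptic involutions, all pseudo-Anosov
elements of stretch factor at most $\sqrt2$, and certain pseudo-Anosov elements
with arbitrarily large translation length on the curve graph.

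Finitely many conjugates of a normal generator already generate, and one would
like to know how many are needed. For a Dehn twist the answer is $2g+1$
\cite{Hum}, and for a suitable element of order $4g+2$ it is two \cite{Kor}.
Lanier \cite{Lan} gave a bound, independent of $g$, for all periodic elements of
order at least three. These results leave open whether there is a bound for all
normal generators, even one depending on $g$. A related question comes from
finite simple groups, in which every non-trivial element belongs to a generating
pair \cite{GK}. As $\Mod(S_g)$ is generated by two elements \cite{Waj}, one may
ask whether every normal generator belongs to a generating pair.

In this paper we show that both questions have negative answers. Here is the
statement for mapping class groups; the general version is in
Section~\ref{sec:background}.

\begin{theorem}\label{thm:mcg}
For all $g\ge3$ and $k\ge1$ there is a pseudo-Anosov normal generator $f$ of
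$\Mod(S_g)$ with the following properties.
\begin{enumerate}
\item Any $k$ conjugates of $f$ generate a convex cocompact free group.
\item For every $h\in\Mod(S_g)$, the group $\langle f,h\rangle$ is cyclic or a
free product of two cyclic groups.
\end{enumerate}
In particular, all of these subgroups have infinite index.
\end{theorem}

Conjugates of a pseudo-Anosov element are known to generate free groups under a
small cancellation hypothesis. Dahmani, Guirardel and Osin \cite{DGO} prove that
suitable powers have free normal closure, and Maher and Tiozzo \cite{MT} prove
the same for random elements; see also \cite{CMM}. Such elements are never
normal generators. The elements of Theorem~\ref{thm:mcg} behave in this way as
long as at most $k$ conjugates are used, wherever these conjugates are placed,
and yet their normal closure is the whole group.

Several ingredients of the proof have a history. Substituting a symmetric
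presentation of the trivial group into itself is an idea of B.~H.~Neumann
\cite{Neu}. We use a variant in which each substitution involves a new
involution. The resulting lower bound on rank is in the spirit of Weidmann's
work on groups acting on trees \cite{Wei}. We transfer this bound to $G$ using
the geometrically separated random free subgroups of Maher and Sisto \cite{MS};
Abbott and Hull \cite{AH} have constructed related free products of elliptic and
random subgroups. Finally, the length minimization in Section~\ref{sec:many} is
a version of the Nielsen method of Kapovich and Weidmann \cite{KW}, phrased in
terms of projections as in \cite{BBF,CMM}.

\section{Background and main theorem}\label{sec:background}

Let $X$ be a connected, countable, Gromov hyperbolic graph, and let $G$ be a
countable group acting on $X$ by isometries. The action is \emph{acylindrical}
if for every $r$ there are $R$ and $N$ such that any two points at distance at
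least $R$ are both moved at most $r$ by no more than $N$ elements. Every element
is then either \emph{elliptic}, meaning that it has bounded orbits, or
\emph{loxodromic} \cite{Bow}. The action is \emph{non-elementary} if there are
two loxodromic elements with no common fixed point at infinity. A group with a
non-elementary acylindrical action is \emph{acylindrically hyperbolic}
\cite{Osi}.

Fix a basepoint $o\in X$. A finitely generated subgroup $H$ is
\emph{quasi-isometrically embedded} if the orbit map $H\to Ho$ is a
quasi-isometric embedding. It is \emph{geometrically separated} if, for each
$R$, the $R$-neighbourhoods of $Ho$ and $gHo$ intersect in a set whose diameter
is bounded independently of $g\in G\setminus H$. We write $\ncl{x}$ for the
normal closure of $x$. We may now state the main result.

\begin{theorem}\label{thm:main}
Let $G$ act acylindrically and non-elementarily on $X$. Suppose that $G$
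contains an element of order two and has no non-trivial finite normal subgroup.
Let $x\in G$ be elliptic with $x^2\ne1$, and let $k\ge1$. Then there is a
loxodromic element $f\in G$ with $\ncl{f}=\ncl{x}$ such that the following hold.
\begin{enumerate}
\item Any $k$ conjugates of $f$ generate a free group which is
quasi-isometrically embedded in $X$.
\item For every $h\in G$, the group $\langle f,h\rangle$ is cyclic or a free
product of two cyclic groups.
\end{enumerate}
\end{theorem}

The proof uses the involution in an essential way, and we make no claim about
torsion-free groups. We will need the following consequence of the main theorem
of \cite{MS}, in which the subgroup is generated by two long independent random
walks. Compare also \cite[Theorem 6.14]{DGO}.

\begin{theorem}[\cite{MS}]\label{thm:ms}
If $G$ acts acylindrically and non-elementarily on $X$ and has no non-trivial
finite normal subgroup, then $G$ contains a free subgroup of rank two which is
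quasi-isometrically embedded and geometrically separated.
\end{theorem}

\subsection{Consequences}

\begin{proof}[Proof (of Theorem~\ref{thm:mcg})]
The curve graph is hyperbolic, the action of $\Mod(S_g)$ on it is non-elementary
and acylindrical, and the loxodromic elements are the pseudo-Anosov ones
\cite{MM,Bow}. For $g\ge3$ the group contains involutions, has no non-trivial
finite normal subgroup, and is normally generated by a non-separating Dehn twist
$x$, see \cite{FM}. Apply Theorem~\ref{thm:main} to $x$. A finitely generated
subgroup is convex cocompact exactly when it is quasi-isometrically embedded in
the curve graph \cite{Ham,KL}. All the subgroups in the statement are virtually
free, so they have infinite index, as $\Mod(S_g)$ contains $\Z^2$.
\end{proof}

The Torelli group is the normal closure of a bounding pair map \cite{Joh}, so in
the same way it is the normal closure of a pseudo-Anosov element with properties
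(1) and (2). If no particular action is specified, the assumption that $x$ is
elliptic may be dropped.

\begin{corollary}
Let $G$ be a countable acylindrically hyperbolic group which contains an element
of order two and has no non-trivial finite normal subgroup. For every $x\in G$
with $x^2\ne1$ and every $k$, there is an $f$ with $\ncl f=\ncl x$ such that any
$k$ conjugates of $f$ generate a free group, and $\langle f,h\rangle$ is
virtually free for all $h\in G$.
\end{corollary}

\begin{proof}
Choose a non-elementary acylindrical action on a hyperbolic Cayley graph
\cite{Osi}. If $x$ is loxodromic, then it lies in a virtually cyclic
hyperbolically embedded subgroup \cite{DGO}. By \cite[Section 5]{Osi} there is
another such action in which this subgroup has bounded orbits. So we may assume
that $x$ is elliptic, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Outline}

In Section~\ref{sec:proj} we list the properties of projections that we use. In
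Section~\ref{sec:words} we work in an abstract free product
$K=\langle x\rangle*\Z/2*\cdots*\Z/2$. We construct an element $f$ with the same
normal closure as $x$, such that any $k$ conjugates of $f$ in $K$ generate a
group acting freely on the Bass--Serre tree. In Section~\ref{sec:embed} we embed
$K$ in $G$ as the stabilizer of a quasiconvex set $Y$. The overlaps between
translates of $Y$ are very short compared with the images of the edges of the
tree.

Section~\ref{sec:pair} proves part (2) of Theorem~\ref{thm:main} by ping-pong on
the translates of $Y$. Section~\ref{sec:many} proves part (1). There, each of
the $k$ conjugates of $f$ preserves a translate of $Y$. We join these translates
by a tree, and make the tree nearly as short as possible without changing the
subgroup. Ping-pong then applies to the resulting configuration.

\subsection{Notation and standing assumptions}

From now on $G$, $X$, $x$ and $k$ are as in Theorem~\ref{thm:main}, and $z\in G$
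has order two. We write $d$ for the metric on $X$, $\delta$ for its
hyperbolicity constant, and $[v,w]$ for a geodesic from $v$ to $w$. We set
$m=k+2$. For standard facts on hyperbolic spaces we refer to \cite{BH}.

\section{Estimates for projections}\label{sec:proj}

For a subset $Y\subset X$ and a point $v\in X$, let
$\pi_Y(v)=\{y\in Y: d(v,y)\le d(v,Y)+1\}$. For a set $A$, let $\pi_Y(A)$ be the
union of the projections of its points, and put
\[ d_Y(A,B)=\diam\big(\pi_Y(A)\cup\pi_Y(B)\big). \]
The function $d_Y$ is symmetric and satisfies the triangle inequality. Note that
$y\in\pi_Y(y)$ for $y\in Y$.

\begin{definition}
A family $\Y$ of subsets of $X$ is \emph{$\theta$-separated} if the following
hold for all distinct $Y,Y'\in\Y$ and all $v,w\in X$.
\begin{enumerate}
\item[(P1)] The sets $\pi_Y(v)$ and $\pi_Y(Y')$ have diameter at most $\theta$.
\item[(P2)] If $d_Y(v,w)>\theta$, then $[v,w]$ passes within $\theta$ of every
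point of $\pi_Y(v)\cup\pi_Y(w)$.
\item[(P3)] If $A$ is a point, or a member of $\Y\setminus\{Y,Y'\}$, and
$d_Y(A,Y')>\theta$, then $d_{Y'}(A,Y)\le\theta$.
\item[(P4)] $d_Y(v,w)\le d(v,w)+\theta$.
\end{enumerate}
\end{definition}

Suppose that the members of $\Y$ are $Q$-quasiconvex, and that
$\diam\pi_Y(Y')\le Q$ whenever $Y\ne Y'$. It is a standard consequence of thin
quadrilaterals that $\Y$ is $\theta$-separated, where $\theta$ is a universal
multiple of $Q+\delta+1$. Property (P3) is known as the Behrstock inequality,
see \cite{BBF} and \cite[Section 4]{DGO}. The following form of ping-pong is
also well known, and we include the proof.

\begin{prop}\label{prop:chain}
Let $\Y$ be $\theta$-separated, and let $Z_0,\ldots,Z_n\in\Y$, where $n\ge1$ and
consecutive terms are distinct. Suppose that
$\alpha_t=d_{Z_t}(Z_{t-1},Z_{t+1})>3\theta$ for $0<t<n$. Then $Z_0\ne Z_n$, and
\[ d(Z_0,Z_n)\ge\sum_{0<t<n}(\alpha_t-5\theta). \]
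\end{prop}

\begin{proof}
We show by induction on $t\ge1$ that $Z_t\ne Z_0$ and
$d_{Z_t}(Z_0,Z_{t-1})\le\theta$. The case $t=1$ is (P1). If the statement holds
for $t<n$, then $d_{Z_t}(Z_0,Z_{t+1})\ge\alpha_t-\theta>\theta$. So
$Z_{t+1}\ne Z_0$ by (P1), and $d_{Z_{t+1}}(Z_0,Z_t)\le\theta$ by (P3).

Reading the sequence backwards gives $d_{Z_t}(Z_{t+1},Z_n)\le\theta$. Fix
$w\in Z_n$. For $0<t<n$ and $v\in Z_{t-1}$ we get
$d_{Z_t}(v,w)\ge\alpha_t-2\theta>\theta$. By (P2), the part of $[v,w]$ within
$\theta$ of $Z_t$ has diameter at least $\alpha_t-4\theta$, and each of its
points is at distance at least $d(Z_t,w)-\theta$ from $w$. Therefore
$d(Z_{t-1},w)\ge\alpha_t-5\theta+d(Z_t,w)$. Now sum over $t$.
\end{proof}

\section{Free products}

Let $A_0=\langle x_0\rangle$ be a copy of $\langle x\rangle$, let
$A_i=\langle z_i\rangle$ have order two for $1\le i\le m$, and set
\[ K=A_0*A_1*\cdots*A_m. \]
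We regard $K$ as the fundamental group of a star of groups, with trivial central
group, trivial edge groups, and the $A_i$ at the leaves. Let $T$ be its
Bass--Serre tree. The vertices of $T$ lying over the leaves are called
\emph{tips}. Their stabilizers are the conjugates of the $A_i$.

\subsection{A sequence of words}\label{sec:words}

For $1\le i\le m$ define
\[ y_i=z_i\,x_{i-1}\,z_i, \qquad x_i=y_i^{-1}\,x_{i-1}\,y_i\,x_{i-1}^{-2}, \]
and set $f=x_m$.

\begin{prop}\label{prop:closure}
The elements $f$ and $x_0$ have the same normal closure in $K$.
\end{prop}

\begin{proof}
Clearly $x_i\in\ncl{x_{i-1}}$. Conversely, let $a$ and $b$ be the images of
$x_{i-1}$ and $y_i$ in $K/\ncl{x_i}$. Then $b^{-1}ab=a^2$. Conjugation by $z_i$
exchanges $a$ and $b$, so also $a^{-1}ba=b^2$. Hence $a=a^{-1}b^{-1}ab$ and
$b=b^{-1}a^{-1}ba$ are inverse to each other. In particular they commute, and
so $a=1$.
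\end{proof}

Write $K_i=A_0*\cdots*A_i$. If $x_{i-1}^2\ne1$, then
\[ x_i=z_i\,x_{i-1}^{-1}\,z_i\,x_{i-1}\,z_i\,x_{i-1}\,z_i\,x_{i-1}^{-2} \]
is cyclically reduced of length eight in $K_i=K_{i-1}*A_i$. By induction, $x_i$
has infinite order for $i\ge1$, and no non-trivial power of $f$ fixes a point of
$T$. Put $B_i=\langle x_{i-1}\rangle*A_i\le K_i$. Then $K_1=B_1$ and
$K_i=K_{i-1}*_{\langle x_{i-1}\rangle}B_i$, so $K$ has a second splitting
\begin{equation}\label{eq:line}
K=B_1*_{\langle x_1\rangle}B_2*_{\langle x_2\rangle}\cdots
*_{\langle x_{m-1}\rangle}B_m .
\end{equation}
Here $x_0$ lies in the first vertex group and $f$ lies in the last one. We now
show that a subgroup needs one more generator for each step from the last to the
first.

\begin{prop}\label{prop:rank}
A subgroup $S$ of $K$ generated by at most $k$ conjugates of $f$ acts freely
on $T$.
\end{prop}

\begin{proof}
The group $S$ lies in the kernel of the retraction $K\to A_1*\cdots*A_m$ which
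kills $x_0$. So it meets the conjugates of $A_1,\ldots,A_m$ trivially. Suppose
that it meets a conjugate of $A_0$ non-trivially.

Let $S$ act on the Bass--Serre tree of \eqref{eq:line}, and consider the
quotient graph of groups. A vertex has \emph{type} $i$ if it lies over $B_i$,
and an edge has type $i$ if it lies over $\langle x_i\rangle$. Some vertex of
type $1$ has non-trivial group. Delete all edges with trivial group, let
$\Delta$ be the component containing this vertex, and let $C\ne1$ be the
fundamental group of the graph of groups $\Delta$. The group $S$ is the free
product of a free group and the groups of the components. Hence there is a
retraction $S\to C$ which kills the groups of all other components. In
particular, $C$ is generated by $k$ elements.

Each of the given generators of $S$ is conjugate in $S$ into a vertex group of
type $m$. The retraction does not kill all of them, so $\Delta$ contains a
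vertex of type $m$. Choose a path in $\Delta$ from type $1$ to type $m$. For
$2\le i\le m-1$, let $V_i$ be the group of the vertex at which this path first
enters an edge of type $i$. The path arrives at this vertex along an edge of
type $i-1$. So, after conjugation, $V_i$ is a subgroup of $B_i$ containing
non-trivial powers of a $B_i$-conjugate of $x_{i-1}$ and of a $B_i$-conjugate of
$x_i$. Both have infinite order. The first is elliptic and the second is
hyperbolic for the splitting $B_i=\langle x_{i-1}\rangle*A_i$, so $V_i$ is not
cyclic. Moreover $V_i$ lies in the kernel of $B_i\to A_i$, which is freely
generated by $x_{i-1}$ and $y_i$. Thus $V_i$ is a non-abelian free group.

As $C$ is finitely generated, it is the fundamental group of a finite connected
subgraph of groups $\Delta'\subset\Delta$ containing the path. The edge groups
of $\Delta'$ are infinite cyclic, so its vertex groups are infinite and finitely
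generated. They are virtually free, since $K$ is, and therefore have rational
Euler characteristic $\chi\le0$. Additivity of $\chi$ \cite[IX.7]{Bro} gives
\[ \chi(C)\le\sum_{i=2}^{m-1}\chi(V_i)\le-(m-2)=-k. \]
On the other hand, a free subgroup of finite index $n$ in $C$ has rank at most
$n(k-1)+1$, so $\chi(C)\ge1-k$. This is a contradiction.
\end{proof}

\subsection{Embedding the free product}\label{sec:embed}

\begin{prop}\label{prop:embed}
There is an embedding $K\le G$ under which $x_0$ is conjugate to $x$, a subset
$Y\subset X$ with stabilizer $K$, and a number $\theta>0$, such that the
following hold with $L=100k^2\theta$.
\begin{enumerate}
\item The family $\Y=\{gY:g\in G\}$ is $\theta$-separated.
\item For each $p\in Y$ there is a tip stabilizer $A_p\le K$ such that
$d(p,sp)\ge L$ for all $s\in K\setminus A_p$.
\item Every finitely generated subgroup of $K$ which acts freely on $T$ is
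quasi-isometrically embedded in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=\langle a,b\rangle$ be given by Theorem~\ref{thm:ms}, and let $M$ be a
large integer. In this proof, the implied constants in $O(\cdot)$ and the
constants $c>0$ are independent of $M$. For $0\le i\le m$ let
\[ u_i=\prod_{j=1}^{M}a\,b^{(i+1)M+j},\qquad \lambda_i=[o,u_io]. \]
We call the translates of the $\lambda_i$ \emph{legs}. The least length $\ell$
of a leg is at least $cM^2$.

\smallskip
\emph{Overlaps of legs.} We claim that
\begin{equation}\label{eq:legs}
\diam\pi_{\lambda_j}(g\lambda_i)=O(M)\quad\text{unless $i=j$ and $g=1$.}
\end{equation}
If this diameter is $D$, then a subsegment of $\lambda_j$ of length $D-O(1)$
lies within $O(1)$ of $g\lambda_i$. By the Morse lemma, each $\lambda_i$ lies
within $O(1)$ of the image of the segment $[1,u_i]$ of the Cayley tree of $F$.
If $g\notin F$, geometric separation gives $D=O(1)$. If $g\in F$, then, as $F$
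is quasi-isometrically embedded, the segments $g[1,u_i]$ and $[1,u_j]$ share a
subsegment of length at least $cD-O(1)$. They traverse it in the same direction,
since both words are positive. If it has length greater than $2(m+2)M+1$, then
its label contains a word $ab^ea$. Each such word occurs at most once in
$u_0,\ldots,u_m$, so $i=j$ and $g=1$. This proves \eqref{eq:legs}.

\smallskip
\emph{The embedding.} Map $K$ to $G$ by $x_0\mapsto u_0xu_0^{-1}$ and
$z_i\mapsto u_izu_i^{-1}$. Let $e_0,\ldots,e_m$ be the edges at the base central
vertex of $T$, where $e_i$ ends at the tip fixed by $A_i$. For $s\in K$, give
the edge $se_i$ the length of $\lambda_i$, and identify it with the leg
$s\lambda_i$, so that its tip corresponds to $su_io$. Write $d_T$ for the
resulting metric on $T$, and let $Y$ be the union of these legs.

Two edges which meet at a central vertex give legs with a common endpoint. Two
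edges which meet at a tip give legs with endpoints at distance $O(1)$, because
$x$ and $z$ are elliptic. In both cases \eqref{eq:legs} bounds the Gromov
product at the junction by $O(M)$. Legs have length at least $cM^2$, so for
large $M$ the local-to-global principle for broken geodesics applies. Let
$p,p'\in T$ be points on edges, and use the same names for the corresponding
points on legs. Then $[p,p']$ is at Hausdorff distance $O(M)$ from the broken
path given by the geodesic in $T$, and its length is smaller by at most $O(M)$
for each junction. Hence $Y$ is $O(M)$-quasiconvex, and
\begin{equation}\label{eq:qi}
d(p,p')\ge\tfrac12\,d_T(p,p')-O(M).
\end{equation}

For $p\in Y$, choose an edge whose leg contains $p$, and let $A_p$ be the
stabilizer of its tip. An element $s\notin A_p$ is either hyperbolic on $T$, or
fixes only a tip at distance at least $\ell$ from $p$. In both cases
$d_T(p,sp)\ge2\ell$, so
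\begin{equation}\label{eq:move}
d(p,sp)\ge\ell/2\quad\text{for all } s\in K\setminus A_p .
\end{equation}
The map $K\to G$ is injective on $A_p$, so \eqref{eq:move} shows that it is
injective. A finitely generated group acting freely on $T$ acts cocompactly on
a locally finite subtree, so (3) follows from \eqref{eq:qi}.

\smallskip
\emph{Separation.} Let $R$ be a large constant, fixed before $M$, and suppose
that $\diam\pi_Y(gY)>RM$. Then a geodesic with endpoints in $gY$ has a
subsegment of length $(R-O(1))M$ lying within $O(M)$ of a geodesic with
endpoints in $Y$. Here and below, the implied constants do not depend on $R$.
This subsegment follows a broken path in $Y$ and a broken path in $gY$. Since
$RM$ is much smaller than $\ell$, it passes at most one junction of each. So a
part of it of length $(R/3-O(1))M$ lies within $O(M)$ of a single leg
$s\lambda_j$ and of a single leg $gs'\lambda_i$, where $s,s'\in K$. The
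projection of the second leg to the first then has diameter at least
$(R/3-O(1))M$. For large $R$, \eqref{eq:legs} forces $s^{-1}gs'=1$, and so
$g\in K$.

Thus $\diam\pi_Y(gY)=O(M)$ for $g\notin K$. As $Y$ is unbounded, its stabilizer
is $K$, and $\Y$ is $\theta$-separated for some $\theta=O(M)$. Finally
$\ell/2\ge100k^2\theta$ when $M$ is large, so \eqref{eq:move} gives (2).
\end{proof}

We fix $K\le G$, $Y$, $\Y$, $\theta$ and $L$ for the rest of the paper. The
element $f$ is loxodromic by Proposition~\ref{prop:embed}(3), and
$\ncl f=\ncl x$ in $G$ by Proposition~\ref{prop:closure}. It remains to prove
parts (1) and (2) of Theorem~\ref{thm:main}.

\section{Two generators}\label{sec:pair}

We first show that if $hY$ and $h^{-1}Y$ project to the same place in $Y$, then
so does the whole orbit of $\langle h\rangle$.

\begin{lemma}\label{lem:orbit}
Let $h\in G\setminus K$ satisfy $d_Y(h^{-1}Y,hY)\le3\theta$, and let
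$p\in\pi_Y(hY)$. Then $d_Y(p,h^np)\le10\theta$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Put $v=h^np$, and let $Y'$, $p'$ and $v'$ be the images of $Y$, $p$ and $v$
under $h$. By (P1) we have $d_Y(p,Y')\le2\theta$, and so
$d_{Y'}(p',Y)=d_Y(p,h^{-1}Y)\le5\theta$.

Suppose that $d_Y(p,v)=d_{Y'}(p',v')>10\theta$. Then $d_Y(v,Y')>8\theta$ and
$d_{Y'}(v',Y)>5\theta$. By (P3), the second inequality gives
$d_Y(v',Y')\le\theta$. Hence $d_Y(v,v')>\theta$, and by (P2) the geodesic
$[v,v']$ passes within $2\theta$ of $p$. Also $d_{Y'}(p,v')>\theta$, since
$p\in Y$. So $[p,v']$ passes within $\theta$ of $\pi_{Y'}(p)$, and therefore
within $6\theta$ of $p'$. It follows that
\[ d(v,v')\ge d(v,p)+d(p,p')+d(p',v')-16\theta. \]
But $h^n$ commutes with $h$, so $d(v,v')=d(p,p')$. As $d(p',v')=d(p,v)$, we get
$d(p,v)\le8\theta$. Now (P4) gives $d_Y(p,v)\le9\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}(2))]
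If $h\in K$, the statement follows from the theorems of Kurosh and Grushko. So
assume that $h\notin K$.

First suppose that $d_Y(h^{-1}Y,f^bhY)>3\theta$ for all $b\in\Z$. Consider a
reduced word $w=f^{b_1}h^{e_1}\cdots f^{b_n}h^{e_n}f^{b}$ with $n\ge1$ and
$e_t=\pm1$. Put $Z_0=Y$ and $Z_t=f^{b_1}h^{e_1}\cdots f^{b_t}h^{e_t}Y$. Then
\[ d_{Z_t}(Z_{t-1},Z_{t+1})=d_Y\big(h^{-e_t}Y,\ f^{b_{t+1}}h^{e_{t+1}}Y\big). \]
If $e_t=e_{t+1}$, this exceeds $3\theta$ by assumption. Otherwise $b_{t+1}\ne0$,
and it is at least $L$ by Proposition~\ref{prop:embed}(2).
Proposition~\ref{prop:chain} gives $wY\ne Y$, so $f$ and $h$ freely generate a
free group.

In the remaining case we may replace $h$ by some $f^bh$, which changes neither
$\langle f,h\rangle$ nor $h^{-1}Y$, and assume that
$d_Y(h^{-1}Y,hY)\le3\theta$. Choose $p\in\pi_Y(hY)$, and let
$B=\langle h\rangle\cap K$. By Lemma~\ref{lem:orbit}, elements of $B$ move $p$
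by at most $10\theta<L$, so $B\le A_p$. The lemma and (P1) also give
\begin{equation}\label{eq:near}
d_Y(p,h'Y)\le11\theta\quad\text{for all } h'\in\langle h\rangle\setminus B .
\end{equation}

Let $P=\langle f,B\rangle\le K$. By Kurosh's theorem $P=(P\cap A_p)*C$, and
$C\ne1$ because $f\notin A_p$. As $A_p$ is cyclic, the quotient of $P$ by the
normal closure of $B$ is $((P\cap A_p)/B)*C$. This quotient is generated by the
image of $f$. Hence $P\cap A_p=B$, and $C$ is cyclic. In particular, every
element of $P\setminus B$ moves $p$ by at least $L$.

We claim that $P*_B\langle h\rangle\to G$ is injective. An element which is not
conjugate into a factor is conjugate to some $w=s_1h_1\cdots s_nh_n$, with
$n\ge1$, $s_t\in P\setminus B$ and $h_t\in\langle h\rangle\setminus B$. Put
$Z_0=Y$ and $Z_t=s_1h_1\cdots s_th_tY$. By \eqref{eq:near},
\[ d_{Z_t}(Z_{t-1},Z_{t+1})=d_Y(h_t^{-1}Y,\ s_{t+1}h_{t+1}Y)
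   \ge L-22\theta>3\theta, \]
so $wY\ne Y$ by Proposition~\ref{prop:chain}. This proves the claim, and
$\langle f,h\rangle=(C*B)*_B\langle h\rangle=C*\langle h\rangle$.
\end{proof}

\section{Many conjugates}\label{sec:many}

Let $S\le G$ be generated by $k$ conjugates of $f$. We keep track of the ways in
which its generators can be distributed among the translates of $Y$.

\begin{definition}
A \emph{system} is a list of pairs $(Y_i,S_i)=(g_iY,\,g_iH_ig_i^{-1})$, for
$1\le i\le r$, such that the $S_i$ together generate $S$. Here $H_i\le K$ is
generated by $k_i\ge1$ conjugates of $f$ in $K$, and $\sum k_i\le k$.
\end{definition}

The given generators form a system. By Proposition~\ref{prop:rank}, each $H_i$
acts freely on $T$. So by Proposition~\ref{prop:embed}, each $S_i$ is free and
quasi-isometrically embedded, and
\begin{equation}\label{eq:spin}
d(p,sp)\ge L\quad\text{for all } p\in Y_i \text{ and } s\in S_i\setminus\{1\}.
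\end{equation}

From now on we only consider systems with the least possible $r$. In such a
system the $Y_i$ are distinct: if $Y_i=Y_j$, then $g_i^{-1}g_j\in K$, and the
two pairs may be merged. If $r=1$, then $S=S_1$ and there is nothing more to
prove. So assume that $r\ge2$.

\begin{prop}\label{prop:position}
There is a system such that $d_{Y_i}(Y_j,sY_l)>10\theta$ for all $i$, all
$s\in S_i\setminus\{1\}$, and all $j,l\ne i$.
\end{prop}

\begin{proof}
Set $\rho=22k\theta$. A \emph{network} for a system is a finite tree with $r$
distinguished vertices $v_1,\ldots,v_r$, whose other vertices, called
\emph{ordinary}, are labelled by points of $X$. It has two kinds of edges. An
\emph{ordinary edge} joins two ordinary vertices. It is identified with a
geodesic between their labels, and has the length of this geodesic. A \emph{cone
edge} joins some $v_i$ to an ordinary vertex with label in $Y_i$, and has length
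$\rho$. Every system has a network, and ordinary edges may be subdivided without
changing the total length.

Choose a system and a network $\Gamma$ whose total length is within $\theta$ of
the infimum over all systems and networks. Delete ordinary leaves, and whenever
an ordinary vertex of valence two meets two ordinary edges, replace them by a
single edge. These operations do not increase the length. Once they no longer
apply, every leaf is one of the $v_i$. Cutting at the $v_i$ and at the vertices
of valence at least three then gives at most $2r-3$ arcs, each containing at
most one ordinary edge. So a path in $\Gamma$ has at most $2r$ ordinary edges.
It also has at most $2r$ cone edges.

Suppose that $d_{Y_i}(Y_j,sY_l)\le10\theta$ for some $i,j,l,s$ as in the
statement. Choose $p_j\in\pi_{Y_i}(Y_j)$ and $p_l\in\pi_{Y_i}(Y_l)$. Then
$d(p_j,sp_l)\le10\theta$, and \eqref{eq:spin} gives
\begin{equation}\label{eq:far}
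d_{Y_i}(Y_j,Y_l)\ge d(p_j,p_l)\ge L-10\theta\ge90k^2\theta .
\end{equation}
We shall use this to shorten $\Gamma$ by more than $\theta$.

\smallskip
\emph{Step 1: every ordinary edge $[a,b]$ has $d_{Y_i}(a,b)\le\rho+10\theta$.}
If not, then by (P2) the edge contains points $a'$ and $b'$ within $\theta$ of
$Y_i$, with $d(a',b')>\rho+7\theta$. Delete the open segment between them. One
of the two points, say $a'$, lies in the component which does not contain $v_i$.
Join $a'$ to a point of $Y_i$ by an ordinary edge of length at most $\theta$,
and join that point to $v_i$ by a cone edge. This gives a network which is
shorter by more than $6\theta$, a contradiction.

\smallskip
\emph{Step 2: the path from $v_j$ to $v_l$ passes through $v_i$.} Suppose it
does not. Each of its cone edges then joins some $v_t$, with $t\ne i$, to a
point $a\in Y_t$, and $d_{Y_i}(Y_t,a)\le\theta$ by (P1). Together with Step 1,
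this gives
\[ d_{Y_i}(Y_j,Y_l)\le2r(\rho+10\theta)+2r\theta\le66k^2\theta, \]
contrary to \eqref{eq:far}. So after removing $v_i$ and its cone edges, $v_j$
and $v_l$ lie in different components $\Gamma_j$ and $\Gamma_l$.

\smallskip
\emph{Step 3: $\Gamma_j$ has a point $q_j$, at an ordinary vertex or on an
ordinary edge, with $d(q_j,p_j)\le(4r+1)\theta$.} Follow the path from $v_j$
towards $v_i$. Let $[a,b]$ be its first ordinary edge with
$d_{Y_i}(a,b)>\theta$, if there is one. Each earlier edge changes the projection
by at most $\theta$, so $d_{Y_i}(Y_j,a)\le4r\theta$. By (P2) the edge $[a,b]$
contains a suitable $q_j$. If there is no such edge, the same estimate holds for
the last ordinary vertex $a$ of the path. This vertex lies in $Y_i$, so we may
take $q_j=a$. In the same way, $\Gamma_l$ has a point $q_l$ with
$d(q_l,p_l)\le(4r+1)\theta$.

\smallskip
\emph{Step 4: shortening.} For each $v_t\in\Gamma_l$, replace $(Y_t,S_t)$ by
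$(sY_t,sS_ts^{-1})$. As $s\in S_i$, and $S_i$ is unchanged, the result is again
a system. Translate all labels in $\Gamma_l$ by $s$, delete the cone edge from
$v_i$ to $\Gamma_l$, and add an ordinary edge from $sq_l$ to $q_j$. This is a
network for the new system. The deleted edge has length $22k\theta$, while the
added one has length at most
\[ 2(4r+1)\theta+10\theta\le20k\theta . \]
So the total length has dropped by at least $2\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}(1))]
Take the system given by Proposition~\ref{prop:position}, and fix a word length
$|\cdot|$ on each $S_i$. For $s\in S_i$ and $j,l\ne i$, the quantity
$d_{Y_i}(Y_j,sY_l)$ differs from $d(o,so)$ by a bounded amount. It also exceeds
$10\theta$ when $s\ne1$. As $S_i$ is quasi-isometrically embedded, there is a
$c>0$ with
\[ d_{Y_i}(Y_j,sY_l)-5\theta\ge c\,|s| \]
for all such $i,j,l$ and all $s\in S_i\setminus\{1\}$.

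Let $w=s_1\cdots s_n$ be a non-empty reduced word in the abstract free product
$S_1*\cdots*S_r$, with $s_t\in S_{i_t}$. Choose indices $i_0\ne i_1$ and
$i_{n+1}\ne i_n$. Put $Z_0=Y_{i_0}$, and $Z_t=s_1\cdots s_{t-1}Y_{i_t}$ for
$1\le t\le n+1$. Consecutive terms are distinct, and for $1\le t\le n$,
\[ d_{Z_t}(Z_{t-1},Z_{t+1})=d_{Y_{i_t}}(Y_{i_{t-1}},\,s_tY_{i_{t+1}})
   >10\theta . \]
Proposition~\ref{prop:chain} now gives
\[ d(Y_{i_0},\,wY_{i_{n+1}})\ge c\sum_{t=1}^n|s_t| . \]
The left hand side is at most $d(o,wo)+2\max_i d(o,Y_i)$. Hence the orbit map
$S_1*\cdots*S_r\to X$ is a quasi-isometric embedding. In particular, the
surjection $S_1*\cdots*S_r\to S$ has finite kernel. Its domain is a free group,
so the kernel is trivial. Therefore $S$ is free and quasi-isometrically
embedded, as required.
\end{proof}

\end{document}
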